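\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{a4wide}
\def\ep{{\varepsilon}}
\def\R{\mathbb R}
\def\T{\mathcal T}
\def\1{\mathbf 1}
\newtheorem{theo}{\textbf{Theorem}}[section]
\newtheorem{lem}[theo]{\textbf{Lemma}}
\newtheorem{cor}[theo]{\textbf{Corollary}}
\newtheorem{assumption}[theo]{\textbf{Assumption}}

\title{Allee effect vs.\ arbitrary tails: exact invasion times and acceleration in monostable reaction diffusion equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study invasion for $\partial_tu=\Delta u+f(u)$ in $\R^N$, where $f$ is monostable with a weak Allee effect, $f(s)\sim rs^\beta$, and the tail of the initial datum has an arbitrary shape. We estimate the time at which a point is invaded by a variational formula, which combines the minimal wave speed with blow-up times of $\partial_tv=\Delta v+rv^\beta$. For $\beta<1+2/N$ the formula is asymptotically exact for every datum, and gives an explicit necessary and sufficient condition for acceleration. This range is optimal. For $\beta\geq1+2/N$ exactness can fail, and acceleration is decided by a threshold on $r$, which we compute up to a constant factor. For tails trapped between two multiples of a power, and $N\leq2$, the formula is exact for every $\beta>1$. This closes the gap between Alfaro's lower and upper bounds on the level sets.
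\end{abstract}

\section{Introduction}\label{s:intro}

This work deals with the {\it invasion times} of the solutions of
\begin{equation}\label{eq}
\partial_tu=\Delta u+f(u),\quad t>0,\ x\in\R^N,
\end{equation}
where $f$ is monostable and carries a {\it weak Allee effect}, say $f(s)\sim rs^\beta$ as $s\to0$, with $\beta>1$. A slowly decaying initial datum $u_0$ may then produce an accelerating invasion. We determine when this happens, and when each point is reached, without assuming that the tail of $u_0$ is monotone or comparable to a given profile.

\medskip

\noindent{\bf Regular tails.} For Fisher-KPP nonlinearities, Hamel and Roques \cite{HR} showed that tails heavier than all exponentials cause acceleration, and Henderson \cite{Hen} sharpened their estimates. The degenerate case was treated by Alfaro \cite{Alf}, for front-like data on the line. Set $\gamma:=\alpha(\beta-1)$. He proved that there is no acceleration if $u_0(x)=O(x^{-\alpha})$ with $\gamma\geq1$. If instead $\gamma<1$ and $\underline Cx^{-\alpha}\leq u_0(x)\leq\overline Cx^{-\alpha}$ for large $x$, he showed that the level sets eventually lie between
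\begin{equation}\label{sandwich}
\left((r-\ep)\underline C^{\beta-1}(\beta-1)t\right)^{1/\gamma}\quad\text{and}\quad\left((r_{\max}+\ep)\overline C^{\beta-1}(\beta-1)t\right)^{1/\gamma},
\end{equation}
where $r_{\max}:=\sup f(s)/s^\beta$. This analysis was extended to nonlinear diffusion by Alfaro and Giletti \cite{AG}, and to logarithmic Allee effects by Bouin, Coville and Zhang \cite{BCZ}. In these works $u_0$ is compared pointwise with a regular profile, which is then transported by an ordinary differential equation. At the other extreme, Hamel and Rossi \cite{HRo} considered data without any tail, namely indicators of general sets. Under a thickness condition, such a set simply expands at the minimal wave speed $c^*$.

\medskip

\noindent{\bf Arbitrary tails.} Pointwise comparison cannot tell where the level sets lie within \eqref{sandwich}, nor decide whether a general tail accelerates. Indeed, a density of size $s$ needs a time $s^{1-\beta}$ to grow, and meanwhile it diffuses over a distance $s^{(1-\beta)/2}$. If $u_0$ varies on that scale, the right model is not an ordinary differential equation but the Fujita equation $\partial_tv=\Delta v+rv^\beta$. We show that the invasion time of $x$ is governed by
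$$
\inf_{R>0}\Big\{\text{blow-up time of the Fujita equation with datum }u_0\1_{B(x,R)}\ +\ \frac R{c^*}\Big\}.
$$
This law is asymptotically exact for all data if and only if $\beta<1+\frac2N$. For the algebraic tails of \cite{Alf} it is exact for all $\beta>1$. It also leads to a criterion for acceleration. For instance, if $N=1$ and $\beta<3$, a front-like datum accelerates if and only if
$$
\limsup_{x\to+\infty}\ x^{\frac1{\beta-1}}\,\frac1{\sqrt x}\int_{x-\sqrt x}^{x+\sqrt x}u_0(y)\,dy=+\infty .
$$

\medskip

\noindent{\bf Tools from blow-up theory.} We use the elementary bounds of Weissler \cite{Wei}, the concave change of unknown of Brezis, Cazenave, Martel and Ramiandrisoa \cite{BCMR}, and the universal estimate of Pol\'a\v cik, Quittner and Souplet \cite{PQS}, in the optimal range obtained by Quittner \cite{Qui}. That a priori bounds imply continuity of the blow-up time is a known principle \cite{Qui03}. Lemma \ref{lem:dyadic} is a dyadic form of the solvability criteria going back to Baras and Pierre \cite{BP}, see also \cite{DP}, with a testing condition of Kerman-Sawyer type \cite{KS}. We prove it for completeness and claim no novelty for it.

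\section{Assumptions and main results}\label{s:results}

The datum $u_0:\R^N\to[0,1]$ is always measurable, and $u$ is the corresponding solution of \eqref{eq}. We write $u[\phi]$ for the solution starting from another datum $\phi$. The following is in force everywhere.

\begin{assumption}(Nonlinearity)\label{ass:f}
We have $f\in C^1([0,1])$, $f(0)=f'(0)=f(1)=0$ and $f>0$ in $(0,1)$.
\end{assumption}

We fix $\beta>1$ and set
$$
\underline r:=\liminf_{s\to0}\frac{f(s)}{s^\beta},\qquad\overline r:=\limsup_{s\to0}\frac{f(s)}{s^\beta}.
$$
We need two facts from Aronson and Weinberger \cite{AW}, see also \cite[Proposition 1.3 and the comments after it]{HRo}. First, there are a minimal speed $c^*>0$ and a profile $\varphi$ with
$$
\varphi''+c^*\varphi'+f(\varphi)=0,\quad\varphi'<0,\quad\varphi(-\infty)=1,\quad\varphi(+\infty)=0.
$$
Second, for each $\theta\in(0,1)$ there is $L_\theta>0$ such that $\min_{|x|\leq ct}u[\theta\1_{B(0,L_\theta)}](t,x)\to1$ for all $0<c<c^*$. If $\underline r>0$ and $\beta\leq1+\frac2N$, any $L_\theta>0$ will do (hair trigger effect). Hence, for $\lambda,\ep\in(0,1)$,
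\begin{equation}\label{spread}
u(t_1,\cdot)\geq\theta\text{ in }B(y,L_\theta)\ \Longrightarrow\ u(t,x)>\lambda\ \text{ for }t\geq t_1+(1+\ep)\frac{|x-y|}{c^*}+C,
\end{equation}
with $C$ independent of $u_0$, $t_1$, $x$ and $y$.

\begin{assumption}(Initial condition)\label{ass:u}
There is a nonempty set $U\subset\R^N$ such that $d(x):={\rm dist}(x,U)$ is unbounded and
$$
\lim_{d(x)\to\infty}u_0(x)=0,\qquad\lim_{t\to\infty}\ \inf_{d(x)\leq L}u(t,x)=1\quad\forall L>0.
$$
\end{assumption}

By \eqref{spread}, this holds with $U=(-\infty,0]$ for every {\it front-like} datum on the line, that is when $\liminf_{-\infty}u_0>0$ and $u_0(+\infty)=0$. It holds with $U=\{0\}$ if $u_0$ vanishes at infinity and $u$ tends to $1$ locally uniformly.

For $\kappa>0$ and a bounded $\phi\geq0$, let $v_\kappa[\phi]$ solve
\begin{equation}\label{fujita}
\partial_tv=\Delta v+\kappa v^\beta,\qquad v(0,\cdot)=\phi,
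\end{equation}
and let $T_\kappa[\phi]\in(0,\infty]$ be its maximal existence time in $L^\infty(\R^N)$. We define
\begin{equation}\label{def-T}
\T_\kappa(x):=\min\left\{\frac{d(x)}{c^*},\ \inf_{R>0}\Big(T_\kappa[u_0\1_{B(x,R)}]+\frac R{c^*}\Big)\right\},
\end{equation}
which is nonincreasing in $\kappa$. Our first result holds for all exponents, dimensions and tails.

\begin{theo}(Bounds on the invasion time)\label{th:bounds}
Let Assumption \ref{ass:u} hold and let $\lambda,\ep\in(0,1)$. If $0<\kappa<\underline r$, there is $C>0$ such that, for all $x\in\R^N$,
\begin{equation}\label{after}
u(t,x)>\lambda\quad\text{ for }\ t\geq(1+\ep)\T_\kappa(x)+C.
\end{equation}
If $\kappa>\overline r$, there is $C>0$ such that, for all $x\in\R^N$,
\begin{equation}\label{before}
u(t,x)<\lambda\quad\text{ for }\ 1\leq t\leq(1-\ep)\T_\kappa(x)-C.
\end{equation}
\end{theo}

When $f(s)\sim rs^\beta$, one would like to take $\kappa=r$ in both estimates, so that $x$ is invaded at time $(1+o(1))\T_r(x)$. This is our main result.

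\begin{theo}(Exact invasion law)\label{th:exact}
Assume $f(s)\sim rs^\beta$ as $s\to0$, with $r>0$. Then, for all $\lambda,\ep\in(0,1)$, both \eqref{after} and \eqref{before} hold with $\kappa=r$ in each of the following cases.
\begin{itemize}
\item[(a)] $\beta<1+\frac2N$ and Assumption \ref{ass:u} holds.
\item[(b)] $\beta<1+\frac2N$, $u_0:\R^N\to[0,1]$ is any measurable function, and we put $d\equiv+\infty$ in \eqref{def-T}. The constant $C$ is then independent of $u_0$.
\item[(c)] $(N-2)\beta<N+2$, Assumption \ref{ass:u} holds and, for some $\alpha,\underline C,\overline C>0$,
\begin{equation}\label{algebraic}
\underline C\,d(x)^{-\alpha}\leq u_0(x)\leq\overline C\,d(x)^{-\alpha}\quad\text{ when $d(x)$ is large}.
\end{equation}
The lower bound is not needed if $\gamma=\alpha(\beta-1)\geq1$.
\end{itemize}
\end{theo}

On the line, case (c) puts no restriction on $\beta$. The next example shows what happens between the two bounds in \eqref{sandwich}, and that both terms of the infimum in \eqref{def-T} are needed. We write $E_\lambda(t):=\{x:u(t,x)=\lambda\}$, and $\Theta(s):=\frac1{r(\beta-1)s^{\beta-1}}$ for the blow-up time of a constant datum $s$.

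\begin{cor}(Oscillating algebraic tails)\label{cor:osc}
Let $N=1$, $f(s)\sim rs^\beta$, $0<\gamma=\alpha(\beta-1)<1$ and $\nu<1$. Let $u_0$ be front-like, with
$$
u_0(x)=x^{-\alpha}\,\psi\Big(\frac{x^{1-\nu}}{1-\nu}\Big)\quad\text{ for large }x,
$$
where $\psi>0$ is continuous and $1$-periodic. Then, for any $\lambda\in(0,1)$, as $t\to\infty$,
$$
\max E_\lambda(t)\sim(t/\tau_-)^{1/\gamma},\qquad\min E_\lambda(t)\sim(t/\tau_+)^{1/\gamma},
$$
where $\tau_\pm$ depend on the wavelength $x^\nu$ as follows:
$$
\renewcommand{\arraystretch}{1.35}
\begin{array}{c|c|c}
&\tau_-&\tau_+\\ \hline
\nu<\gamma/2&\Theta(\int_0^1\psi)&\Theta(\int_0^1\psi)\\
\nu=\gamma/2&T_r[\psi]&T_r[\psi]\\
\gamma/2<\nu<\gamma&\Theta(\max\psi)&\Theta(\max\psi)\\
\nu=\gamma&\Theta(\max\psi)&\max_y\min_z\big\{\Theta(\psi(z))+|y-z|/c^*\big\}\\
\gamma<\nu<1&\Theta(\max\psi)&\Theta(\min\psi)
\end{array}
$$
\end{cor}

We turn to acceleration. Fix any $\lambda\in(0,1)$. We say that $u$ {\it accelerates} if
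$$
\limsup_{t\to\infty}\ t^{-1}\sup\{d(x):u(t,x)\geq\lambda\}=\infty,
$$
and that it {\it fully accelerates} if $t^{-1}\inf\{d(x):u(t,x)\leq\lambda\}\to\infty$. For front-like data, these mean $\limsup\max E_\lambda(t)/t=\infty$ and $\min E_\lambda(t)/t\to\infty$ respectively.

For a dyadic cube $Q$ of side $\ell(Q)$ we write $\phi(Q):=\int_Q\phi$ and
$$
\Gamma_\phi(Q):=\frac1{\phi(Q)}\sum_{Q'\subset Q}\ell(Q')^{N+2-N\beta}\phi(Q')^\beta .
$$
The sum runs over all dyadic subcubes, $Q$ included, and $\Gamma_\phi(Q):=0$ if $\phi(Q)=0$. Let
$$
\Lambda_\eta(x):=\sup\big\{\Gamma_{u_0}(Q):\ Q\subset B(x,\eta d(x)),\ \ell(Q)^2\leq\eta d(x)\big\},
$$
$$
\overline\Lambda:=\lim_{\eta\to0}\limsup_{d(x)\to\infty}\Lambda_\eta(x),\qquad\underline\Lambda:=\lim_{\eta\to0}\liminf_{d(x)\to\infty}\Lambda_\eta(x).
$$

\begin{theo}(Acceleration or not)\label{th:acc}
Let Assumption \ref{ass:u} hold. There are thresholds $r_{\rm acc},r_{\rm full}\in[0,\infty]$, depending only on $u_0$, $U$ and $\beta$, with the following properties.
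\begin{itemize}
\item[(i)] The solution accelerates if $\underline r>r_{\rm acc}$, and does not if $\overline r<r_{\rm acc}$. The same holds for full acceleration and $r_{\rm full}$.
\item[(ii)] For some $K=K(N,\beta)$, with the conventions $1/0=\infty$ and $1/\infty=0$,
$$
\frac1{K\overline\Lambda}\leq r_{\rm acc}\leq\frac K{\overline\Lambda},\qquad\frac1{K\underline\Lambda}\leq r_{\rm full}\leq\frac K{\underline\Lambda}.
$$
\item[(iii)] Let $\beta<1+\frac2N$ and $0<\underline r\leq\overline r<\infty$, and set
$$
M(x):=d(x)^{\frac1{\beta-1}-\frac N2}\int_{B(x,\sqrt{d(x)})}u_0 .
$$
Then $u$ accelerates if and only if $M$ is unbounded. It fully accelerates if and only if, for every $\eta>0$, $\sup_{B(x,\eta d(x))}M\to\infty$ as $d(x)\to\infty$.
\end{itemize}
\end{theo}

Under \eqref{algebraic}, $\Lambda_\eta(x)$ is of order $\eta\,d(x)^{1-\gamma}$, and we recover the separation $\gamma=1$ of \cite{Alf}. Irregular tails behave differently. On the line, for any $\beta<3$, the integrable tail $\sum_nn^{-2}\1_{(x_n,x_n+1)}$ with $x_n=e^{\sqrt n}$ causes full acceleration, although no monotone integrable tail accelerates when $\beta\geq2$.

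Finally, the restriction $\beta<1+\frac2N$ is optimal in Theorem \ref{th:exact} (a), (b) and in Theorem \ref{th:acc} (iii).

\begin{theo}(No exact law from the Fujita exponent on)\label{th:fail}
Let $\beta\geq1+\frac2N$. There is a datum $u_0$, satisfying Assumption \ref{ass:u} for every $f$, such that $0<r_{\rm acc}<\infty$. Moreover there are two nonlinearities $f_\pm(s)\sim r_{\rm acc}s^\beta$, times $t_n\to\infty$ and points $x_n$ such that the solutions $u_\pm$ starting from $u_0$ satisfy
$$
u_+(t_n,x_n)>\tfrac23,\qquad u_-(nt_n,x_n)<\tfrac13 .
$$
\end{theo}

Changing $c^*$ changes $\T_r$ by a bounded factor only. Hence the exact law fails for at least one of $f_\pm$, even up to a multiplicative constant, and the strict inequalities on $\kappa$ in Theorem \ref{th:bounds} cannot be dropped in general. We do not know whether the condition $(N-2)\beta<N+2$ is needed in Theorem \ref{th:exact} (c).

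\medskip

Section \ref{s:ignition} compares \eqref{eq} with \eqref{fujita} for small data. Theorem \ref{th:bounds} is proved in Section \ref{s:bounds}, and Theorem \ref{th:exact} and Corollary \ref{cor:osc} in Section \ref{s:exact}. Sections \ref{s:acc} and \ref{s:fail} contain the proofs of Theorems \ref{th:acc} and \ref{th:fail}.

\section{Ignition by blow-up}\label{s:ignition}

Here we show that, up to a slight change of $\kappa$, a small datum remains small for \eqref{eq} until \eqref{fujita} blows up, and has started an invasion by that time. We write $S_t=e^{t\Delta}$ and $\|\cdot\|$ for the sup norm. The heat kernel gives
\begin{equation}\label{kernel}
S_s\phi\leq(t/s)^{N/2}S_t\phi\quad\text{ for }0<s\leq t.
\end{equation}
We shall often use Weissler's bounds for $v=v_\kappa[\phi]$:
\begin{gather}
t<T_\kappa[\phi]\ \Longrightarrow\ (\beta-1)\kappa t\,\|S_t\phi\|^{\beta-1}\leq1,\label{W1}\\
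I(t):=(\beta-1)\kappa\int_0^t\|S_s\phi\|^{\beta-1}ds<1\ \Longrightarrow\ t<T_\kappa[\phi],\quad v(t)\leq(1-I(t))^{-\frac1{\beta-1}}S_t\phi.\label{W2}
\end{gather}
The first holds because $y(s)=S_{t-s}v(s)(x)$ satisfies $y'\geq\kappa y^\beta$, by Jensen's inequality. The second holds because its right-hand side is a supersolution.

Let us call $\phi$ {\it $a$-small} if $0\leq\phi\leq1$ and $\|S_1\phi\|\leq a$. Then $\|S_s\phi\|\leq\min(1,as^{-N/2})$ for $s\leq1$. So, by \eqref{W2}, for fixed $\kappa$ and uniformly in such $\phi$,
\begin{equation}\label{layer}
T_\kappa[\phi]>1,\qquad S_1\phi\leq v_\kappa[\phi](1)\leq(1+o(1))S_1\phi\quad\text{ as }a\to0 .
\end{equation}
Last, if $\phi$ vanishes outside $B(x,R)$, then $v_\kappa[\phi](t)$ and $S_t\phi$ reach their maxima in $\overline{B(x,R)}$. This is the reflection argument of Jones \cite{Jon}: given $y$ outside the closed ball, compare the solution with its mirror image in the hyperplane bisecting $y$ and its projection on the ball.

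\begin{lem}(No invasion before blow-up)\label{lem:small}
Let $\kappa>\overline r$ and $\delta\in(0,1)$. There is $a>0$ such that $u[\phi]\leq\delta$ in $[1,T_\kappa[\phi])\times\R^N$ for every $a$-small $\phi$.
\end{lem}

\begin{proof}
Take $\sigma\in(\overline r/\kappa,1)$ and reduce $\delta$ so that $f(s)\leq\sigma\kappa s^\beta$ on $[0,\delta]$. The function
$$
\Phi(s):=s\big(\sigma+(s/\delta)^{\beta-1}\big)^{-\frac1{\beta-1}}
$$
is bounded by $\delta$ and solves $\Phi'=\sigma(\Phi/s)^\beta$, so it is concave. With $v=v_\kappa[\phi]$ we get
$$
(\partial_t-\Delta)\Phi(v)\geq\kappa\Phi'(v)v^\beta=\sigma\kappa\Phi(v)^\beta\geq f(\Phi(v)).
$$
Also $f(s)\leq\kappa's^\beta$ on $[0,1]$ for some $\kappa'$, so that $u[\phi](1)\leq v_{\kappa'}[\phi](1)\leq(1+o(1))v(1)$ by \eqref{layer}. Since $\Phi'(0)>1$, we have $u[\phi](1)\leq\Phi(v(1))$ when $a$ is small. By comparison, $u[\phi]\leq\Phi(v)\leq\delta$ afterwards.
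\end{proof}

The converse requires more, since blow-up may concentrate at a point whereas invasion needs a large ball. We stop $v$ while it is still small, hence flat, and amplify it by a convex function.

\begin{lem}(Blow-up starts an invasion)\label{lem:ignition}
Let $0<\kappa<\underline r$. There are $a,\theta\in(0,1)$ with the following property. If $\phi$ is $a$-small, vanishes outside $B(x,R)$ and $T_\kappa[\phi]<\infty$, then
$$
u[\phi](t_1,\cdot)\geq\theta\ \text{ in }B(y,L_\theta),\quad\text{ for some }t_1<T_\kappa[\phi]\text{ and }y\in\overline{B(x,R)}.
$$
\end{lem}

\begin{proof}
Take $\sigma>1$ and $\delta\in(0,1)$ with $f(s)\geq\sigma\kappa s^\beta$ on $[0,\delta]$, and set $\theta:=\delta/4$. For $m\in(0,\delta)$ to be chosen, let
$$
\Psi_0(s):=s\big(\sigma-\sigma(4s/m)^{\beta-1}\big)^{-\frac1{\beta-1}},\quad0\leq s<m/4 .
$$
Its derivative $\Psi_0'=\sigma(\Psi_0/s)^\beta$ increases from $\sigma^{-1/(\beta-1)}<1$ to $+\infty$. Let $\Psi$ coincide with $\Psi_0$ up to the point where $\Psi_0'=\delta/m$, and with the tangent line afterwards. Then $\Psi$ is convex and $\Psi(s)/s$ is nondecreasing, whence
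$$
\Psi'\leq\sigma(\Psi/s)^\beta\ \text{ on }(0,\infty),\qquad\Psi(m)\leq\delta,\qquad\Psi(m/2)\geq\theta .
$$
Let $v=v_\kappa[\phi]$. By \eqref{layer} and $\Psi'(0)<1$, for $a$ small depending on $m$, we have $v(1)\leq m/2$ and $\Psi(v(1))\leq S_1\phi\leq u[\phi](1)$. Let $t_1$ be the first time after $1$ at which $\|v\|=m$. On $(1,t_1)$ we have, in the weak sense,
$$
(\partial_t-\Delta)\Psi(v)\leq\kappa\Psi'(v)v^\beta\leq\sigma\kappa\Psi(v)^\beta\leq f(\Psi(v)),
$$
so that $u[\phi](t_1)\geq\Psi(v(t_1))$.

Comparison with $y'=\kappa y^\beta$ shows that $t_1-1\geq\tau:=\frac{2^{\beta-1}-1}{(\beta-1)\kappa}m^{1-\beta}$. Duhamel's formula on $[t_1-\tau,t_1]$ then gives
$$
\|\nabla v(t_1)\|\leq C(\tau^{-1/2}m+\tau^{1/2}\kappa m^\beta)\leq C'm^{\frac{\beta+1}2},\qquad C'=C'(N,\beta,\kappa).
$$
Let $y\in\overline{B(x,R)}$ be a maximum point of $v(t_1)$. Then $v(t_1)\geq m/2$, hence $u[\phi](t_1)\geq\theta$, in the ball of center $y$ and radius $m^{-\frac{\beta-1}2}/(2C')$. We fix $m$ so small that this radius exceeds $L_\theta$.
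\end{proof}

\section{Bounds on the invasion time}\label{s:bounds}

This section contains the proof of Theorem \ref{th:bounds}. The delicate part is \eqref{before}: an invasion started far from $x$ must not run faster than $c^*$ over a tail which is itself growing.

\subsection{A retracting supersolution over the tail}

We use a spherical wave moving inwards, as Hamel and Rossi \cite{HRo} do in the absence of a tail. We add it to a small background, made of the solutions issued from smaller and smaller pieces of $u_0$. Assumption \ref{ass:u} plays no role here.

\begin{lem}(Speed $c^*$ over a small background)\label{lem:cone}
Let $c>c^*$ and $\eta\in(0,\frac12)$. For every small enough $\delta>0$ there is $t_*$, independent of $u_0$ and $x$, such that the following holds for $t_0\geq t_*$. If
\begin{equation}\label{hyp-cone}
\|u[u_0\1_{B(x,R)}](t)\|\leq\delta\quad\text{ whenever }R>0\text{ and }1\leq t\leq t_0-R/c,
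\end{equation}
then $u(t,x)\leq3\delta$ for $1\leq t\leq(1-2\eta)t_0$.
\end{lem}

\begin{proof}
We take $x=0$, set $\mu:=(c-c^*)/3$, and extend $f$ beyond $1$ by its tangent line. Let $\delta$ be so small that
$$
\omega:=\sup_{|s-s'|\leq2\delta}|f'(s)-f'(s')|\leq\min\Big(\frac{\mu^2}2,\frac{c^2\eta^2}{16}\Big).
$$
Then $|f'|\leq\omega$ on $[0,2\delta]$, and
\begin{equation}\label{subadd}
f(z+w)\leq f(z)+f(w)+\omega w\quad\text{ for }0\leq z\leq2\delta,\ w\geq0 .
\end{equation}

{\it The wave.} The function $p_*:=-\varphi'\circ\varphi^{-1}$ is positive in $(0,1)$, with $p_*'=c^*-f/p_*$ and $p_*(0)=0$. So $p(s):=p_*(s)+\mu s$ satisfies $\mu s\leq p\leq(c^*+\mu)s$ and $pp'+f\leq(c^*+\mu)p$. Let $W:[0,\infty)\to(0,1]$ solve $W'=-p(W)$, $W(0)=1$. Then
$$
W''+f(W)\leq(c^*+\mu)|W'|,\qquad|W'|\geq\mu W,\qquad W(\xi)\leq e^{-\mu\xi}.
$$
Take a smooth convex radial function $q$, equal to $|y|$ outside a ball $B(0,A)$, with $\Delta q\leq\mu$; this is obtained by dilation. Note that $q\geq|y|$ and $|\nabla q|\leq1$. Define
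$$
\rho(t):=c\big((1-\eta)t_0-1-t\big),\qquad\Omega:=\{(t,y):\ 1\leq t\leq(1-2\eta)t_0,\ q(y)\leq\rho(t)\},
$$
and $w(t,y):=W(\rho(t)-q(y))$ in $\Omega$. We compute
$$
(\partial_t-\Delta)w=(c-\Delta q)|W'|-|\nabla q|^2W''\geq\mu^2w+|\nabla q|^2f(w).
$$
Outside $B(0,A)$ we have $|\nabla q|=1$. Inside, since $\rho(t)\geq c(\eta t_0-1)$, we have $w\leq\delta$ for large $t_0$, hence $f(w)\leq\omega w$. In both cases
\begin{equation}\label{wave}
(\partial_t-\Delta)w\geq f(w)+\omega w .
\end{equation}

{\it The background.} Set $z_1:=u$ and, for integers $2\leq k<t_0$,
$$
R_k:=c(t_0-k),\qquad z_k:=u[u_0\1_{B(0,R_k)}].
$$
By \eqref{hyp-cone}, $z_k\leq\delta$ for $k\geq2$ and $1\leq t\leq k$. The difference $z_{k-1}-z_k\geq0$ initially vanishes in $B(0,R_k)$. It solves a linear heat equation whose potential is at most $\|f'\|$ for $t\leq1$, and at most $\omega$ for $1<t\leq k-1$. If $(k-1,y)\in\Omega$, then $|y|\leq R_k-c\eta t_0$, and the Gaussian tail estimate gives
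\begin{equation}\label{switch}
(z_{k-1}-z_k)(k-1,y)\leq b\,e^{\omega(k-1)},\qquad b:=2^{N/2}e^{\|f'\|-c^2\eta^2t_0/8}.
\end{equation}
By the choice of $\delta$, we have $t_0be^{\omega t_0}\leq\delta$ for large $t_0$. Therefore, for $k\geq2$ and $k-1\leq t\leq k$, the function $\overline z_k:=z_k+kbe^{\omega t}$ satisfies $\overline z_k\leq2\delta$ and $(\partial_t-\Delta)\overline z_k\geq f(\overline z_k)$.

{\it Comparison.} By \eqref{subadd} and \eqref{wave}, $\overline z_k+w$ is a supersolution of \eqref{eq} in $\Omega_k:=\Omega\cap\{k-1\leq t\leq k\}$, for $k\geq2$. It is at least $1$ on the lateral boundary. At time $k-1$, by \eqref{switch}, it is above $u$ if $k=2$, and above $\overline z_{k-1}+w$ if $k\geq3$. By induction, $u\leq\overline z_k+w$ in each $\Omega_k$. At $y=0$ this gives $u\leq3\delta$.
\end{proof}

\subsection{Proof of Theorem \ref{th:bounds}}\label{ss:proof}

We write $\phi_R:=u_0\1_{B(x,R)}$. Given $a>0$, Assumption \ref{ass:u} provides $D>0$ such that $\phi_R$ is $a$-small whenever $R\leq d(x)-D$.

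\medskip

\noindent{\bf Proof of \eqref{after}.} Take $a$ from Lemma \ref{lem:ignition}. By Assumption \ref{ass:u} and \eqref{spread}, $u(t,x)>\lambda$ for $t\geq(1+\ep)d(x)/c^*+C$. Up to enlarging $C$, this accounts for the first term in \eqref{def-T} and for all radii $R>d(x)-D$. For the other radii, $u\geq u[\phi_R]$, Lemma \ref{lem:ignition} and \eqref{spread} give $u(t,x)>\lambda$ for $t\geq T_\kappa[\phi_R]+(1+\ep)R/c^*+C$. It remains to take the infimum over $R$. \qed

\medskip

\noindent{\bf Proof of \eqref{before}.} Choose $c>c^*$ and $\eta>0$ with $(1-2\eta)c^*/c\geq1-\ep$. Take $\delta<\lambda/3$ admissible in Lemma \ref{lem:cone}, and then $a$ from Lemma \ref{lem:small}. Set $t_0:=(c^*\T_\kappa(x)-D)/c$. If $t_0<t_*$, then \eqref{before} is void for large $C$. Otherwise let $0<R<ct_0$. By \eqref{def-T}, we have $R\leq d(x)-D$ and
\begin{equation}\label{lifespan}
T_\kappa[\phi_R]\geq\frac{c^*\T_\kappa(x)-R}{c^*}\geq\frac{c^*\T_\kappa(x)-R}c=t_0-\frac Rc+\frac Dc .
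\end{equation}
So Lemma \ref{lem:small} gives \eqref{hyp-cone}. By Lemma \ref{lem:cone}, $u(t,x)<\lambda$ for $1\leq t\leq(1-2\eta)t_0$, which implies \eqref{before}. \qed

\medskip

\noindent{\bf Removing Assumption \ref{ass:u} when $\beta<1+\frac2N$.} In this range, both estimates hold for every $u_0$, with $d\equiv+\infty$ and $C$ independent of $u_0$. We may assume $u_0\not\equiv0$, so that $\T_\kappa$ is finite by \eqref{kernel} and \eqref{W1}.

In the proof of \eqref{after}, we must also treat the radii for which $\phi_R$ is not $a$-small. Then $S_1\phi_R(y)>a$ for some $y\in\overline{B(x,R)}$. Since $\|\nabla S_1\phi_R\|\leq C(N)$, we get $u(1,\cdot)\geq a/2$ in a ball of center $y$ and fixed radius. The hair trigger effect allows us to apply \eqref{spread}.

In the proof of \eqref{before}, we must check that $\phi_R$ is $a$-small for $R<ct_0$. By \eqref{lifespan}, $T_\kappa[\phi_R]>D/c$. So \eqref{kernel} and \eqref{W1} give $\|S_1\phi_R\|\leq CD^{\frac N2-\frac1{\beta-1}}\leq a$, for a large $D$ independent of $u_0$. \qed

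\section{The exact invasion law}\label{s:exact}

We now prove Theorem \ref{th:exact} and Corollary \ref{cor:osc}, by showing that blow-up times depend on $\kappa$ in a uniformly continuous way. In this section $(N-2)\beta<N+2$, which is the case if $\beta<1+\frac2N$. By \cite[Theorem 4 (ii)]{Qui}, which builds on \cite[Theorem 3.1]{PQS}, there is $C=C(N,\beta)$ such that
\begin{equation}\label{universal}
\kappa\|v_\kappa[\phi](t)\|^{\beta-1}\leq C\Big(\frac1t+\frac1{T_\kappa[\phi]-t}\Big),\quad0<t<T_\kappa[\phi].
\end{equation}
We also use the scalings $T_\kappa[\mu\phi]=T_{\kappa\mu^{\beta-1}}[\phi]$ and $T_\kappa[\ell^{\frac2{\beta-1}}\phi(\ell\,\cdot)]=\ell^{-2}T_\kappa[\phi]$.

\subsection{Stability of the blow-up time}

\begin{lem}(Uniform stability)\label{lem:stab}
For all $\eta,K>0$ there is $\sigma\in(\frac12,1)$ such that
$$
T_{\sigma\kappa}[\phi]\leq(1+\eta)T_\kappa[\phi]
$$
for all $\kappa$ and $\phi$ with $\kappa T_\kappa[\phi]\,\|\phi\|^{\beta-1}\leq K$. If $\beta<1+\frac2N$, this last restriction is not needed.
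\end{lem}

\begin{proof}
We may assume $T_\kappa[\phi]<\infty$ and, by scaling, $\kappa=T_\kappa[\phi]=1$. Suppose that $w:=v_\sigma[\phi]$ exists beyond time $1+\eta$. We claim that
$$
J(t):=(\beta-1)\int_0^t\|w(s)\|^{\beta-1}ds
$$
satisfies $J(1)\leq K'$, with $K'$ independent of $\sigma\in(\frac12,1)$ and $\phi$. In the first case, $\|S_t\phi\|^{\beta-1}\leq K$. If $\beta<1+\frac2N$, then \eqref{W1} for $w$ and \eqref{kernel} give $\|S_t\phi\|^{\beta-1}\leq Ct^{-N(\beta-1)/2}$ on $(0,1]$, which is integrable. Either way, \eqref{W2} gives $w(t)\leq2S_t\phi$ on a fixed interval $(0,t_1]$. On $[t_1,1]$ we use \eqref{universal}. The claim follows.

Let $\mu'=(\mu^\beta-\sigma\mu)\|w\|^{\beta-1}$, $\mu(0)=1$. Then $\mu(t)w$ is a supersolution of $\partial_tv=\Delta v+v^\beta$, and
$$
1-\sigma\mu(t)^{1-\beta}=(1-\sigma)e^{\sigma J(t)}.
$$
If $(1-\sigma)e^{K'}<1$, then $\mu$ is bounded on $[0,1]$. So $v_1[\phi]\leq\mu w$ does not blow up at time $1$, a contradiction.
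\end{proof}

\noindent{\bf Proof of Theorem \ref{th:exact}.} Let $\eta>0$. By Section \ref{ss:proof} and the monotonicity of $\T_\kappa$, it is enough to find $\sigma\in(\frac12,1)$ such that, with $\kappa:=r/\sqrt\sigma$,
\begin{equation}\label{goal}
\T_{\sigma\kappa}(x)\leq(1+\eta)\T_\kappa(x)\quad\text{ when $d(x)$ is large}.
\end{equation}
Indeed $\sigma\kappa<r<\kappa$, and all these times are bounded where $d$ is bounded. In cases (a) and (b), \eqref{goal} follows at once from Lemma \ref{lem:stab}.

In case (c), write $d=d(x)$. We first note that, for large $d$,
\begin{equation}\label{rough}
\T_r(x)\leq Cd^\gamma .
\end{equation}
This is clear if $\gamma\geq1$. If $\gamma<1$, take $t=Ad^\gamma$ and $R=\sqrt t\leq d/2$. Then $S_t\phi_R(x)\geq c_0d^{-\alpha}$, with $c_0>0$ independent of $A$. So \eqref{W1} gives $T_r[\phi_R]\leq t$ for a large fixed $A$, and \eqref{rough} follows.

Consequently, only radii with $T_\kappa[\phi_R]\leq2Cd^\gamma$ matter in $\T_\kappa(x)$. If $R\geq d/(1+\eta)$, then $\T_{\sigma\kappa}(x)\leq d/c^*\leq(1+\eta)R/c^*$. If $R<d/(1+\eta)$, then \eqref{algebraic} gives $\|\phi_R\|^{\beta-1}\leq C_\eta d^{-\gamma}$. Since $\kappa\leq2r$, the quantity $\kappa T_\kappa[\phi_R]\|\phi_R\|^{\beta-1}$ is then bounded independently of $\sigma$, $x$ and $R$, and Lemma \ref{lem:stab} applies. This proves \eqref{goal}. \qed

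\subsection{Oscillating tails}

\noindent{\bf Proof of Corollary \ref{cor:osc}.} Set $\xi:=x^{1-\nu}/(1-\nu)$. We show that
\begin{equation}\label{periodic}
x^{-\gamma}\T_r(x)=g(\xi)+o(1)\quad\text{ as }x\to+\infty,
\end{equation}
where $g$ is continuous and $1$-periodic, with $\min g=\tau_-$ and $\max g=\tau_+$. A period of $g$ corresponds to an interval of length $\sim x^\nu=o(x)$, so the corollary then follows from Theorem \ref{th:exact} (c) and the intermediate value theorem. By \eqref{rough}, only radii $R\leq Kx^\gamma$ matter, for some large $K$.

{\it The case $\nu\leq\gamma/2$.} Let $\phi_\infty:=\int_0^1\psi$ if $\nu<\gamma/2$, and $\phi_\infty:=\psi$ if $\nu=\gamma/2$. Set $\tau:=T_r[\phi_\infty]$. For $x_n\to\infty$ and $R_n\leq Kx_n^\gamma$, consider the bounded sequence
$$
\phi_n(y):=x_n^\alpha\,(u_0\1_{B(x_n,R_n)})(x_n+x_n^{\gamma/2}y),\quad\text{ for which }\quad T_r[\phi_n]=x_n^{-\gamma}T_r[u_0\1_{B(x_n,R_n)}].
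$$
Any weak-$*$ limit point of translates of the $\phi_n$ lies below a translate of $\phi_\infty$. If $R_n=x_n^{3\gamma/4}$, any limit point of the $\phi_n$ themselves is a translate of $\phi_\infty$.

Suppose that $T_r[\phi_n]\to\tau'\in(0,\infty]$. By \eqref{W2} and \eqref{universal}, the functions $v_n:=v_r[\phi_n]$ are uniformly bounded on $[0,t]$ for each $t<\tau'$ and large $n$. By parabolic estimates and Duhamel's formula, their translates converge along subsequences, locally uniformly in $(0,\tau')\times\R$, to the solutions issued from the weak-$*$ limits of the data.

For $R_n=x_n^{3\gamma/4}$, this shows that $v_r[\phi_\infty]$ exists on $[0,\tau')$, so $\tau'\leq\tau$. For any $R_n$, it shows that $\limsup\|v_n(t)\|\leq\|v_r[\phi_\infty](t)\|$ when $0<t<\min(\tau,\tau')$. Since $T_r[\phi_n]-t\geq\Theta(\|v_n(t)\|)$, letting $t\to\tau'$ rules out $\tau'<\tau$. Hence \eqref{periodic} holds with $g\equiv\tau$.

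{\it The case $\nu>\gamma/2$.} We have $T_r[\phi_R]\geq\Theta(\sup_{B(x,R)}u_0)$. Conversely, let $|z-x|\leq Kx^\gamma$ and $\ell:=x^{\nu'}$, with $\gamma/2<\nu'<\min(\nu,\gamma)$. Then $u_0=(1+o(1))u_0(z)$ in $B(z,\ell)$, so \eqref{W1} gives $T_r[\phi_{|x-z|+\ell}]\leq(1+o(1))\Theta(u_0(z))$. Writing $z=x+x^\gamma h$, we obtain
$$
x^{-\gamma}\T_r(x)=\min_{|h|\leq K}\Big\{\Theta\big(\psi(\xi+(1+o(1))x^{\gamma-\nu}h)\big)+\frac{|h|}{c^*}\Big\}+o(1).
$$
This is \eqref{periodic}, with $g\equiv\Theta(\max\psi)$ if $\nu<\gamma$, with $g(\xi)=\min_z\{\Theta(\psi(z))+|\xi-z|/c^*\}$ if $\nu=\gamma$, and with $g=\Theta\circ\psi$ if $\nu>\gamma$. \qed

\section{Acceleration or not}\label{s:acc}

To deduce Theorem \ref{th:acc} from Theorem \ref{th:bounds}, we need to read blow-up times on the datum.

\subsection{A dyadic estimate of the blow-up time}

\begin{lem}(Blow-up in terms of $\Gamma$)\label{lem:dyadic}
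There is $K=K(N,\beta)$ such that, for all $\kappa>0$ and all bounded $\phi\geq0$:
\begin{itemize}
\item[(a)] if $\kappa\Gamma_\phi(Q)>K$ for a dyadic cube $Q$, then $T_\kappa[\phi\1_Q]\leq\ell(Q)^2$;
\item[(b)] if $\ell\in2^{\mathbb Z}$ and $\kappa\Gamma_\phi(Q)\leq1/K$ whenever $\ell(Q)\leq\ell$, then $T_\kappa[\phi]\geq\ell^2$.
\end{itemize}
\end{lem}

\begin{proof}
All constants depend on $N$ and $\beta$ only.

(a) We use a device of Brezis and Cabr\'e \cite{BC}, see also \cite{GV}. Suppose that $v:=v_\kappa[\phi\1_Q]$ exists beyond $t_1:=\ell(Q)^2$. Set $h(t):=S_t(\phi\1_Q)\leq v(t)$ and $z:=h\,F(v/h)$, where $F(s):=\int_1^s\tau^{-\beta}d\tau$. Then $0\leq z\leq h/(\beta-1)$ and, since $F$ is concave, $(\partial_t-\Delta)z\geq F'(v/h)\kappa v^\beta=\kappa h^\beta$. Integrating Duhamel's inequality over $\R^N$, we find
$$
\kappa\int_0^{t_1}\!\!\int_{\R^N}h^\beta\leq\frac{\phi(Q)}{\beta-1}.
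$$
The boxes $(\ell(Q')^2/4,\ell(Q')^2]\times Q'$, $Q'\subset Q$, are disjoint, and $h\geq C^{-1}\ell(Q')^{-N}\phi(Q')$ in each of them. Summing, we get $\kappa\Gamma_\phi(Q)\leq C$.

(b) Let $\Gamma$ be the supremum of $\Gamma_\phi(Q)$ over $\ell(Q)\leq\ell$. Set
$$
P_t(y):=\sqrt t\,(\sqrt t+|y|)^{-N-1},\qquad H(t):=P_t*\phi,
$$
so that $S_t\phi\leq C_0H(t)\leq C\|\phi\|$. We claim that
\begin{equation}\label{claimH}
\int_0^tS_{t-s}\big(H(s)^\beta\big)ds\leq C\Gamma H(t),\quad0<t\leq\ell^2 .
\end{equation}
Then, for small $\kappa\Gamma$, the function $2C_0H$ is a supersolution of the integral form of \eqref{fujita}, and monotone iteration gives (b).

Fix $t$, and let $(Q_j)_{j\in\mathbb Z^N}$ be the dyadic cubes of side $\rho\in[\sqrt t,2\sqrt t)$; note that $\rho\leq\ell$. Put $m_j:=\phi(Q_j)$ and $b_{ij}:=(1+|i-j|)^{-N-1}$. In $Q_k$, the function $H(t)$ is comparable to $\rho^{-N}\sum_jb_{kj}m_j$. The term $Q'=Q_j$ in $\Gamma_\phi(Q_j)$ gives
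\begin{equation}\label{top}
(\rho^{-N}m_j)^{\beta-1}\leq\Gamma\rho^{-2},
\end{equation}
so that $\|H(t)\|^{\beta-1}\leq C\Gamma/t$. For $t/2\leq s\leq t$ we have $H(s)\leq CH(t)$ and $S_{t-s}H(t)\leq CH(t)$. So this range of $s$ satisfies \eqref{claimH}.

For the remaining range, write $H=\sum_jH_j$ with $H_j(s):=P_s*(\phi\1_{Q_j})$. We have
\begin{equation}\label{block}
\int_0^t\!\!\int_{Q_i}H_j^\beta\leq C\Gamma\,b_{ij}^\beta\,m_j .
\end{equation}
Indeed, if $Q_i$ and $Q_j$ do not touch, then $H_j(s)\leq Cb_{ij}\rho^{-N}m_j$ in $Q_i$, and we use \eqref{top}. Otherwise $b_{ij}\geq1/C$. If $\ell'\leq\rho$ is dyadic and $\ell'/2<\sqrt s\leq\ell'$, replacing $\phi$ by its averages on the cubes of side $\ell'$ changes $H_j(s)$ by a bounded factor. Young's inequality then gives
$$
\int_{\R^N}H_j(s)^\beta\leq C\sum_{Q'\subset Q_j,\ \ell(Q')=\ell'}(\ell')^{N-N\beta}\phi(Q')^\beta,
$$
and \eqref{block} follows by integration in $s$.

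By \eqref{block} and the inequalities of Minkowski and H\"older,
$$
\int_0^t\!\!\int_{Q_i}H^\beta\leq C\Gamma\Big(\sum_jb_{ij}m_j^{1/\beta}\Big)^\beta\leq C\Gamma\sum_jb_{ij}m_j .
$$
For $s\leq t/2$, the kernel of $S_{t-s}$ is at most $C\rho^{-N}b_{ki}$ on $Q_k\times Q_i$. Since $\sum_ib_{ki}b_{ij}\leq Cb_{kj}$, the range $s\leq t/2$ contributes at most $C\Gamma\rho^{-N}\sum_jb_{kj}m_j\leq C\Gamma H(t)$ in $Q_k$. This proves \eqref{claimH}.
\end{proof}

\subsection{Proof of Theorem \ref{th:acc}}

With $\inf\emptyset=\infty$, we define
$$
r_{\rm acc}:=\inf\Big\{\kappa>0:\liminf_{d(x)\to\infty}\frac{\T_\kappa(x)}{d(x)}=0\Big\},\qquad r_{\rm full}:=\inf\Big\{\kappa>0:\lim_{d(x)\to\infty}\frac{\T_\kappa(x)}{d(x)}=0\Big\}.
$$
These numbers do not depend on $c^*$, hence not on $f$.

\medskip

\noindent{\bf Proof of (i).} Let $\kappa<\underline r$. If $\T_\kappa(x_n)=o(d(x_n))$ with $d(x_n)\to\infty$, then \eqref{after} gives $u(t_n,x_n)>\lambda$ for $t_n:=2\T_\kappa(x_n)+\sqrt{d(x_n)}$ and large $n$. This is acceleration. If $\T_\kappa=o(d)$, then $\sup_{d(x)\leq ct}\T_\kappa(x)=o(t)$ for each $c>0$, and \eqref{after} gives full acceleration.

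Let $\kappa>\overline r$ and $b>0$. If $\T_\kappa(x)\geq b\,d(x)$ and $d(x)$ is large, then \eqref{before} gives $u(t,x)<\lambda$ for $1\leq t\leq b\,d(x)/3$. If this occurs for all large $d(x)$, there is no acceleration. If it occurs along a sequence, there is no full acceleration. \qed

\medskip

\noindent{\bf Proof of (ii).} Let $\eta\in(0,1)$ and let $d=d(x)$ be large. If $\kappa\Lambda_\eta(x)>K$, then Lemma \ref{lem:dyadic} (a) and the choice $R=\eta d$ give
$$
\T_\kappa(x)\leq(1+1/c^*)\,\eta d .
$$
Suppose now that $\kappa\Lambda_\eta(x)\leq1/K$. Take $\ell\in2^{\mathbb Z}$ with $\eta d/4<\ell^2\leq\eta d$. The dyadic cubes of side $\ell$ which meet $B(x,\eta d/2)$ lie in $B(x,\eta d)$. We apply Lemma \ref{lem:dyadic} (b) to the restriction of $u_0$ to their union, and get $T_\kappa[\phi_R]\geq\eta d/4$ for $R\leq\eta d/2$. Hence
$$
\T_\kappa(x)\geq\min\Big(\frac14,\frac1{2c^*}\Big)\eta d .
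$$
Since $\Lambda_\eta$ is nondecreasing in $\eta$, these two estimates give (ii). \qed

\medskip

\noindent{\bf Proof of (iii).} Here $\zeta:=1-N(\beta-1)/2>0$, and $N+2-N\beta=2\zeta$. The sum of $u_0(Q')^\beta$ over one generation of subcubes of $Q$ is at most $u_0(Q)^\beta$. Summing a geometric series, we get
$$
\ell(Q)^{2\zeta}u_0(Q)^{\beta-1}\leq\Gamma_{u_0}(Q)\leq C\ell(Q)^{2\zeta}u_0(Q)^{\beta-1}.
$$
Set $M_\eta(x):=\sup_{B(x,\eta d(x))}M$. For small $\eta$ and large $d(x)$, we deduce that
$$
C_\eta^{-1}M_{\eta/2}(x)^{\beta-1}\leq\Lambda_\eta(x)\leq C\eta^\zeta M_\eta(x)^{\beta-1}.
$$
Indeed, a cube admissible in $\Lambda_\eta(x)$ lies in $B(y,\sqrt{d(y)})$ for each of its points $y$. Conversely, for $y\in B(x,\eta d(x)/2)$, that ball is covered by at most $C_\eta$ admissible cubes with $\ell(Q)^2>\eta d(x)/4$.

Hence $\overline\Lambda=0$ if $M$ is bounded, and $\overline\Lambda=\infty$ otherwise (note that $M$ is bounded where $d$ is). Likewise $\underline\Lambda=\infty$ if $M_\eta\to\infty$ for every $\eta$, and $\underline\Lambda=0$ otherwise. We conclude by (i) and (ii). \qed

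\section{No exact law from the Fujita exponent on}\label{s:fail}

In this last section we prove Theorem \ref{th:fail}. We first build a tail made of isolated bumps of critical size, and then perturb $f$ at smaller and smaller densities.

\medskip

\noindent{\bf The datum.} Let $U:=\{x_1\leq0\}$, $Q_n:=(8^n,0,\dots,0)+[0,2^n)^N$ and
$$
u_0:=\1_U+\sum_{n\geq1}a_n\1_{Q_n},\qquad a_n^{\beta-1}:=\begin{cases}4^{-n}&\text{ if }\beta>1+2/N,\\ 4^{-n}/n&\text{ if }\beta=1+2/N.\end{cases}
$$
Assumption \ref{ass:u} holds for every $f$, by \eqref{spread}. For $\eta<1/2$, a ball $B(x,\eta d(x))$ meets at most one $Q_n$, and $d(x)$ is then comparable to $8^n$. If $Q\supset Q_n$ is a dyadic cube of side $2^{n+k}$ contained in this ball, then
$$
\Gamma_{u_0}(Q)=4^na_n^{\beta-1}\Big(\frac43+\sum_{j=1}^k2^{j(N+2-N\beta)}\Big),
$$
while the subcubes of $Q_n$ give smaller values. The constraint $\ell(Q)^2\leq\eta d(x)$ forces $k\leq n/2+C$. It allows $k=\lfloor n/4\rfloor$ when $x\in Q_n$ and $n$ is large. In both cases $0<\overline\Lambda<\infty$. Hence $r:=r_{\rm acc}\in(0,\infty)$, by Theorem \ref{th:acc} (ii).

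\medskip

\noindent{\bf The nonlinearities.} Let $\chi$ be smooth and nondecreasing, with $\chi=0$ on $[0,\frac12]$ and $\chi=1$ on $[1,\infty)$. For a sequence $\delta_k\downarrow0$ to be chosen, set
$$
g(s):=\sum_{k\geq1}2^{-k-1}\chi(s/\delta_k),\qquad g_n(s):=2^{-n}+\sum_{k=1}^{n-1}2^{-k-1}\chi(s/\delta_k),
$$
$$
f_\pm(s):=r(1\pm g(s))s^\beta(1-s),\qquad f^n_\pm(s):=r(1\pm g_n(s))s^\beta(1-s).
$$
The functions $g$ and $g_n$ take values in $[0,\frac12]$, and $sg'$, $sg_n'$ are bounded independently of $n$ and $(\delta_k)$. So all these nonlinearities satisfy Assumption \ref{ass:f}, with a common Lipschitz constant. Moreover $f_\pm(s)\sim rs^\beta$ and $f^n_\pm(s)\sim r(1\pm2^{-n})s^\beta$. Since $g=g_n$ on $[\delta_n,1]$, we have $\|f_\pm-f^n_\pm\|\leq r\delta_n^\beta$.

Set $\delta_0:=1$ and suppose that $\delta_1,\dots,\delta_{n-1}$ have been chosen. This determines $f^n_\pm$ and the corresponding solutions $u^n_\pm$. By Theorem \ref{th:acc} (i), $u^n_+$ accelerates and $u^n_-$ does not. So there is $c_n$ such that $u^n_-(t,x)<\frac14$ for large $t$ and $d(x)\geq c_nt$. We can then find a large $t_n\geq n$ and a point $x_n$, with $d(x_n)\geq nc_nt_n$, such that
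$$
u^n_+(t_n,x_n)\geq\tfrac34,\qquad u^n_-(nt_n,x_n)<\tfrac14 .
$$
By Gronwall's lemma, we may choose $\delta_n<\delta_{n-1}/2$ so small that $|u_\pm-u^n_\pm|<\frac1{12}$ up to time $nt_n$, whatever the later choices. This proves Theorem \ref{th:fail}. \qed

\end{document}
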